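# Two-dimensional backward stochastic Navier–Stokes equations: existence for all square-integrable data and an exponential threshold for uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 2D backward stochastic Navier–Stokes equation is known to be well posed on the torus when the terminal value $\xi$ is essentially bounded in $H^1$. We prove that a solution adapted to the given Brownian filtration exists for every divergence-free $\xi\in L^2(\Omega;L^2)$, both on the torus and on any bounded open set with no-slip boundary conditions. For the unforced equation on the torus, the solution is unique if $E\exp(c\|\xi\|_{H^1})<\infty$ for some $c>0$. The exponent is sharp: there is a random multiple of a single Fourier mode, with $E\exp(\|\xi\|_{H^1}^\theta)<\infty$ for all $\theta<1$, that is the terminal value of a continuum of strong solutions.

## 1. Introduction

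### 1.1 Setting

Let $W$ be a real Brownian motion with augmented filtration $(\mathcal F_t)_{t\le T}$, and write $E_S=E[\,\cdot\,|\mathcal F_S]$. The domain $G$ is a square torus or a bounded open subset of $\mathbb R^2$. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the smooth divergence-free fields, taken with mean zero on the torus and with compact support otherwise.

We write $|\cdot|$ for the $L^2$ norm, $\|v\|=|\nabla v|$, and $\mathbb P$ for the orthogonal projection onto $H$. The Stokes operator $A$ has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Let $P_n$ be the projection onto the first $n$ eigenfunctions, and $Q_n=I-P_n$. Put
$$b(u,v,w)=\int_G(u\cdot\nabla v)\cdot w,\qquad \langle B(v),w\rangle=b(v,v,w),\qquad Jv=\mathbb P(\sigma_t\cdot\nabla v).$$
The operator $J$ extends to a map $H\to V'$ by $\langle Jz,v\rangle=-\langle z,Jv\rangle$. We study
$$du=-\Phi(t,u,Z)\,dt+Z\,dW,\qquad u_T=\xi, \tag{1.1}$$
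where $\xi$ is $\mathcal F_T$-measurable and $\Phi(t,v,z)=-\nu Av+B(v)+Jz+f(t,v,z)$.

A **solution** is a predictable pair $(u,Z)$ that satisfies (1.1) in $V'$, with $u$ continuous in $H$ and
$$E\Big[\sup_t|u_t|^2+\int_0^T(\|u\|^2+|Z|^2)\,dt\Big]<\infty .$$
It is **strong** if, in addition, $u$ is continuous in $V$ and
$$E\Big[\sup_t\|u_t\|^2+\int_0^T(|Au|^2+\|Z\|^2)\,dt\Big]<\infty .$$
These are the weak and strong solutions of Qiu, Tang and You [12]. Solutions on $[0,\tau]$, for a stopping time $\tau\le T$, are defined in the same way.

**Standing assumptions.** The process $\sigma$ is predictable, $\mathbb R^2$-valued and independent of $x$, with $\operatorname{ess\,sup}|\sigma|^2<2\nu$. For each $(v,z)\in V\times H$, the process $f(\cdot,v,z)$ is predictable and $H$-valued. Moreover:

- **(F1)** $s\mapsto\langle f(t,v+sv',z),v''\rangle$ is continuous.
- **(F2)** With $w=v-v'$,
$$\langle f(t,v,z)-f(t,v',z'),w\rangle\le\rho(v')\,|w|\,(|w|+\|w\|+|z-z'|).$$
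- **(F3)** $\langle f(t,v,z),v\rangle\le g_t+\varepsilon|z|^2+\varrho(\varepsilon)|v|^2+\beta\|v\||v|$ for every $\varepsilon\in(0,1]$.
- **(F4)** $|f(t,v,z)|^2\le\big(g_t+\beta(\|v\|^2+|z|^2)\big)\rho_1(v)$.

Here $\beta$ and $\varrho(\varepsilon)$ are nonnegative constants. The positive measurable functions $\rho$ and $\rho_1$ are bounded on bounded subsets of $V$ and $H$, respectively. The process $g\ge0$ is predictable, and $\gamma_t=\int_0^tg_s\,ds$ satisfies $E\gamma_T<\infty$.

These are assumptions (A1)–(A3) of [12], except that $\gamma_T$ is assumed bounded there. For data that are only $H$-valued we also use the following condition, which is assumed only where stated.

- **(F5)** For each $R$ there is $C_R$ such that $\rho(v)\le C_R(1+\|v\|)$ whenever $|v|\le R$.

All five conditions hold if $f$ is uniformly Lipschitz from $V\times H$ to $H$ and $E\int_0^T|f(t,0,0)|^2dt<\infty$.

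### 1.2 Previous results

Qiu, Tang and You [12, Theorem 2.1] proved that (1.1) has a unique strong solution on the torus when $\xi\in L^\infty(\Omega;V)$ and $\gamma_T$ is bounded.

Liu and Zhu [8, Theorem 2.2] extended this to an abstract class of locally monotone equations with cylindrical noise. They still require $\xi\in L^\infty(\Omega;V)$, and they attribute this restriction to the lack of stopping-time arguments for backward equations [8, Remark 2.3]. They also require a one-sided linear growth bound in $V$. For Navier–Stokes this bound comes from the periodic identity $b(v,v,Av)=0$, which is not available with no-slip conditions.

Sundar and Yin [13] treat bounded data on bounded domains but, as noted in [12], their viscous term has the opposite sign. Finite-dimensional results for locally monotone generators with unbounded data, such as [1], impose conditions of logarithmic type that exclude a quadratic nonlinearity.

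To my knowledge, [12] and [8] are the best available results for (1.1).

### 1.3 New results

**Theorem 1 (existence).**

(a) *Assume* (F5). *For every $\xi\in L^2(\Omega;H)$, equation (1.1) has a solution, and*
$$E\Big[\sup_t|u_t|^2+\int_0^T(\|u\|^2+|Z|^2)\,dt\Big]\le C\,E\big[|\xi|^2+\gamma_T\big]. \tag{1.2}$$

(b) *Let $G$ be the torus and $\xi\in L^2(\Omega;V)$. With $\bar\rho_1(r)=\sup_{|v|^2\le r}\rho_1(v)$, assume that*
$$E\big[(|\xi|^2+\gamma_T)\,\bar\rho_1\big(c(|\xi|^2+\gamma_T)\big)\big]<\infty\quad\text{for all }c>0. \tag{1.3}$$
*Then (1.1) has a strong solution. If $\rho_1$ is bounded, this solution satisfies*
$$\|u_t\|^2\le C\,E_t\big[\|\xi\|^2+\gamma_T\big]. \tag{1.4}$$

The condition on $\xi$ in (a) is also necessary. Condition (1.3) is automatic if $\rho_1$ is bounded, or if $|\xi|$ and $\gamma_T$ are bounded.

**Theorem 2 (uniqueness).** *Equation (1.1) has exactly one solution in each of the following cases. In cases* (ii)–(iv) *the solution is strong.*

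(i) (F5) *holds, $\gamma_T$ is bounded, and $\xi$ takes values in a compact subset of $H$.*

(ii) *$G$ is the torus or a bounded $C^2$ domain, $\gamma_T$ is bounded, and $\xi\in L^\infty(\Omega;V)$.*

(iii) *$G$ is the torus, $\rho_1$ is bounded, $\rho(v)\le C(1+\|v\|)$, and $E\exp\big(c(\|\xi\|^2+\gamma_T)\big)<\infty$ for some $c>0$.*

(iv) *$G$ is the torus, $|f(t,v,z)|^2\le g_t$, $\rho(v)^2\le C(1+\|v\|)$, and $E\exp\big(c(\|\xi\|+\gamma_T)\big)<\infty$ for some $c>0$.*

Case (ii) contains the well-posedness theorem of [12] and extends it, under the same hypotheses, to no-slip boundary conditions.

**Theorem 3 (non-uniqueness).** *Let $G=(\mathbb R/2\pi\mathbb Z)^2$, $f=0$ and $\sigma=0$, and let $\nu,T>0$ be arbitrary. There is a positive $\mathcal F_T$-measurable random variable $\alpha$ with*
$$E\exp\Big(\frac{c\,\alpha}{\log^{1+\varepsilon}(e+\alpha)}\Big)<\infty\quad\text{for all }c,\varepsilon>0,$$
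*such that (1.1) with $\xi=\alpha\,(\sin3x_2,0)$ has a continuum of strong solutions.*

Thus, for $f=0$ and $\sigma=0$ on this torus, the condition "$E\exp(c\|\xi\|^\theta)<\infty$ for some $c>0$" guarantees uniqueness **if and only if $\theta\ge1$**. A logarithmic gap remains between Theorem 2(iv) and Theorem 3. We do not address uniqueness for unbounded data with no-slip conditions.

### 1.4 Method and credits

We stop the equation when an a priori bound becomes large. The value of the solution at the stopping time is unknown, so we need a compatible sequence of terminal values. Lemma 5.1 provides one, although bounded sets of random variables are not compact. It combines measurably chosen subsequences, as in [6], with the argument of the abstract Mittag-Leffler theorem [2]. The a priori bound comes from averaging the energy flux over many frequency shells, in the spirit of De Giorgi's slicing method. This replaces the enstrophy identity.

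The truncated Galerkin scheme follows [3, 12]. Theorem 2(iv) combines Yudovich's argument [15] with level-set truncation, which was used for backward SPDEs in [11]. Theorem 3 exploits the instability of Kolmogorov flow [10] and a classical combination of energy and enstrophy (see [9]). The form of the instability that we need is proved here.

## 2. Basic inequalities

We use the standard facts [14]
$$b(u,v,w)=-b(u,w,v),\qquad |b(u,v,w)|\le C|u|^{1/2}\|u\|^{1/2}\,\|v\|\,|w|^{1/2}\|w\|^{1/2}. \tag{2.1}$$
In particular, $\|B(v)\|_{V'}\le C|v|\|v\|$. On the torus and on $C^2$ domains, $|B(v)|\le C|v|^{1/2}\|v\||Av|^{1/2}$. On the torus, $b(v,v,Av)=0$.

Fix $\kappa\in(0,1)$ such that
$$2\nu r^2+s^2-2|\sigma_t|rs\ge4\kappa(r^2+s^2)\qquad(r,s\ge0). \tag{2.2}$$

For a continuous real semimartingale $Y$, we write $dY\succeq a\,dt$ if $Y-\int a\,dt$ is a local submartingale. We use three standard facts, in which $S\le\tau$ are stopping times.

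First, Tanaka's formula shows that $dY^i\succeq a^i\,dt$ for $i=1,2$ implies
$$d\max(Y^1,Y^2)\succeq\big(1_{Y^1>Y^2}\,a^1+1_{Y^1\le Y^2}\,a^2\big)dt.$$

Second, suppose $dY\succeq(p-q)\,dt$ with $p,q\ge0$, and $\sup|Y|+\int_0^\tau q\,dt$ is integrable. Localization gives
$$Y_S+E_S\int_S^\tau p\,dt\le E_S\Big[Y_\tau+\int_S^\tau q\,dt\Big]. \tag{2.3}$$

Third, suppose $a\ge0$ and $E_S\int_S^\tau a\,dt\le\theta$ for all $S\le\tau$, with $\theta$ constant. The energy inequality [5, Chapter VI] gives
$$E_S\Big(\int_S^\tau a\,dt\Big)^k\le k!\,\theta^k\qquad(k\in\mathbb N). \tag{2.4}$$

**Energy.** For a solution on $[0,\tau]$, put $\mathcal D=\|u\|^2+|Z|^2+g$. The drift $\Phi$ lies in $L^2(0,\tau;V')$ almost surely, so Itô's formula [7] applies to $|u|^2$. By (2.2) and (F3), the drift of $|u|^2$ satisfies
$$2\nu\|u\|^2+|Z|^2+2\langle Z,Ju\rangle-2\langle f,u\rangle\ge\kappa(\|u\|^2+|Z|^2)-2g-c_0|u|^2$$
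for some $c_0\ge0$. Define
$$\mathcal E_t(v)=e^{c_0t}|v|^2+3e^{c_0T}\gamma_t\ \ge\ |v|^2+\gamma_t .$$
Then
$$d\mathcal E_t(u_t)\succeq\kappa\mathcal D\,dt,\qquad \mathcal E_S(u_S)+\kappa E_S\int_S^\tau\mathcal D\,dt\le E_S\,\mathcal E_\tau(u_\tau). \tag{2.5}$$

**Enstrophy.** For a strong solution on the torus or on a $C^2$ domain, Itô's formula in the triple $D(A)\subset V\subset H$ shows that the drift of $\|u\|^2$ is
$$2\nu|Au|^2+\|Z\|^2-2\langle JZ+B(u)+f,Au\rangle .$$
By (2.2) and Young's inequality,
$$d\|u\|^2\succeq\big[\kappa(|Au|^2+\|Z\|^2)-C|f|^2-C_G|u|^2\|u\|^4\big]dt, \tag{2.6}$$
where $C_G=0$ on the torus.

**Differences.** For two solutions $(u,Z)$ and $(v,Z')$, put $w=u-v$. Since $\langle B(u)-B(v),w\rangle=b(w,v,w)$, (2.2) and (F2) give
$$d|w|^2\succeq\big[2\kappa(\|w\|^2+|Z-Z'|^2)-2|b(w,v,w)|-C(1+\rho(v)^2)|w|^2\big]dt. \tag{2.7}$$
Hence, by (2.1),
$$d|w|^2\succeq\big[\kappa(\|w\|^2+|Z-Z'|^2)-\ell(v)|w|^2\big]dt,\qquad \ell(v)=C(1+\|v\|^2+\rho(v)^2). \tag{2.8}$$

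**Lemma 2.1.** *We have $|f(t,v,z)-f(t,v,z')|\le\rho(v)|z-z'|$. If $(v_n,z_n)\to(v,z)$ in $V\times H$, then $f(t,v_n,z_n)\to f(t,v,z)$ weakly in $H$.*

*Proof.* Let $y\in V$. Apply (F2) to $(v+sy,z)$ and $(v,z')$, divide by $s>0$, and let $s\to0$ using (F1). This proves the first claim.

By (F4), the sequence $f(t,v_n,z_n)$ is bounded. Let $\phi$ be a weak limit point. Applying (F2) to $(v_n,z_n)$ and $(v-sy,z)$ and passing to the limit gives $\langle\phi-f(t,v-sy,z),sy\rangle\le Cs^2$ for $0<s\le1$. Hence $\langle\phi-f(t,v,z),y\rangle\le0$ for all $y\in V$. ∎

## 3. A high-frequency estimate

**Lemma 3.1.** *For every $n\in\mathbb N$ and $\delta>0$ there are $N>n$ and an operator $M$, diagonal in the eigenbasis of $A$, such that $Q_N\le M\le Q_n$ and, for all $v\in V$,*
$$|b(v,v,M^2v)|\le\delta|v|\|v\|^2,\qquad |(JM-MJ)v|\le\delta\|v\|.$$

*Proof.* Fix a large integer $L$. Choose $n=n_0<n_1<\dots<n_{L-1}=N$ successively so that
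$$\lambda_{n_j}\le L^{-12}\lambda_{n_{j+1}},\qquad |Q_{n_{j+1}}\mathbb P\,\partial_iP_{n_j}v|\le L^{-3}\|v\|\quad(i=1,2,\ v\in V).$$
The second condition can be met because $\mathbb P\partial_iP_{n_j}$ has finite rank. Put $\Delta_0=P_{n_0}$, $\Delta_j=P_{n_j}-P_{n_{j-1}}$ for $0<j<L$, and $\Delta_L=Q_N$. Define
$$M=\sum_{j=0}^L\frac jL\,\Delta_j,\qquad v_j=\Delta_jv .$$

By antisymmetry,
$$b(v,v,M^2v)=\sum_{j<k}\frac{k^2-j^2}{L^2}\,b(v,v_j,v_k).$$
By (2.1) and Hölder's inequality, the terms with $k=j+1$ contribute at most
$$\frac CL|v|^{1/2}\|v\|^{1/2}\sum_j\|v_j\|\,|v_{j+1}|^{1/2}\|v_{j+1}\|^{1/2}\le\frac CL|v|\|v\|^2 .$$
If $k\ge j+2$, then $\|v_j\|\le\lambda_{n_j}^{1/4}|v|^{1/2}\|v\|^{1/2}$ and $|v_k|\le\lambda_{n_{j+1}}^{-1/2}\|v\|$. So $|b(v,v_j,v_k)|\le CL^{-3}|v|\|v\|^2$, and there are at most $L^2$ such terms.

Next,
$$(JM-MJ)v=\sum_{j,k}\frac{j-k}{L}\,\Delta_kJv_j .$$
By orthogonality, each of the two sums over $k=j\pm1$ has norm at most $CL^{-1}\|v\|$. If $k\ge j+2$, then $|\Delta_kJv_j|\le CL^{-3}\|v\|$ by the choice of $n_{j+1}$. If $j\ge k+2$ and $y\in\Delta_kH$, then
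$$|\langle Jv_j,y\rangle|=|\langle v_j,Jy\rangle|\le C(\lambda_{n_k}/\lambda_{n_{k+1}})^{1/2}\|v\||y|\le CL^{-6}\|v\||y|.$$
Both estimates therefore hold with $C/L$ in place of $\delta$, where $C$ does not depend on $L$. ∎

**Lemma 3.2.** *Let $R>0$ and $\varepsilon\in(0,1]$. For all sufficiently large $n$ there are $N$ and a diagonal operator $M$ with $Q_N\le M\le Q_n$ and the following property. For every solution, the drift of*
$$|Mu_t|^2+\varepsilon\,\mathcal E_t(u_t)$$
*is at least $\kappa\|Q_Nu_t\|^2$ on the set $\{|u_t|\le R\}$.*

*Proof.* Take $M$ from Lemma 3.1. The drift of $|Mu|^2$ equals
$$2\nu\|Mu\|^2+|MZ|^2+2\langle MZ,JMu\rangle+2\langle Z,(JM-MJ)Mu\rangle-2b(u,u,M^2u)-2\langle f,M^2u\rangle .$$
By (2.2), the first three terms sum to at least $\kappa\|Q_Nu\|^2$. We have $|M^2u|\le\lambda_n^{-1/2}\|u\|$, and $|f|\le C_R\mathcal D^{1/2}$ on $\{|u|\le R\}$. On that set, the remaining terms are therefore at least $-C_R(\delta+\lambda_n^{-1/2})\mathcal D$. Choose $n$ and $\delta$ so that $C_R(\delta+\lambda_n^{-1/2})\le\varepsilon\kappa$, and use (2.5). ∎

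## 4. Terminal values in a compact set

**Proposition 4.1.** *Assume one of the following:*

(a) (F5) *holds and $K$ is a compact subset of $H$;*

(b) *$G$ is the torus or a bounded $C^2$ domain, and $K$ is a closed ball of $V$.*

*Let $\tau\le T$ be a stopping time with $\gamma_\tau$ bounded. For each $\mathcal F_\tau$-measurable, $K$-valued $\eta$ there is exactly one solution $(u^\eta,Z^\eta)$ on $[0,\tau]$ with terminal value $\eta$. The process $u^\eta$ is bounded in $H$. In case* (b) *the solution is strong and $u^\eta$ is bounded in $V$. For two such terminal values and every stopping time $S\le\tau$,*
$$|u_S^\eta-u_S^{\eta'}|^2\le E_S\big[\Gamma\,|\eta-\eta'|^2\big], \tag{4.1}$$
*where the random variable $\Gamma$ satisfies $E\Gamma^2\le C$, with $C$ independent of $\eta$ and $\eta'$.*

*Proof.* In both cases $K$ is compact in $H$. Choose $R$ such that $\mathcal E_\tau(v)\le R^2$ for all $v\in K$.

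*Step 1: approximation.* Let $\pi_n$ be the radial projection of $H$ onto the ball of radius $n$, and put
$$f_n(t,v,z)=1_{g_t\le n}\,f(t,v,\pi_nz).$$
Then $f_n$ satisfies (F1)–(F4) with the same data as $f$. Let $\chi:H\to[0,1]$ be Lipschitz, equal to $1$ for $|v|\le R$ and to $0$ for $|v|\ge R+1$. On $P_nH$, consider the backward equation with terminal value $P_n\eta$ and generator
$$1_{t\le\tau}\big[-\nu Av+P_nJz+\chi(v)F(t,v,z)\big],\qquad F=P_n(B+f_n).$$

This generator has linear growth. By Lemma 2.1 it is continuous in $v$ and Lipschitz in $z$. It is also one-sided Lipschitz in $v$. To check this, we may assume $|v'|\le R+1$ and write
$$\chi(v)F(v)-\chi(v')F(v')=\chi(v)\big(F(v)-F(v')\big)+\big(\chi(v)-\chi(v')\big)F(v').$$
Now use (2.1), (F2) and the boundedness of $F(v')$.

A finite-dimensional backward equation with these properties has a square-integrable solution $(u^n,Z^n)$ by [3, Theorem 4.2]. The proof of (2.5) applies to it and gives $|u^n|\le R$. Hence $\chi(u^n)=1$. Since $P_n$ commutes with $A$ and $M$, inequality (2.6) and Lemma 3.2 apply as well, uniformly in $n$.

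*Step 2: uniform bounds.* Write $\mathcal D^n=\|u^n\|^2+|Z^n|^2+g$. By (2.5) and (2.4),
$$E_S\Big(\int_S^\tau\mathcal D^n\,dt\Big)^k\le C_k . \tag{4.2}$$
By Lemma 3.2 and (2.3), for every $\varepsilon$ and all large $j$ there is $N$ such that
$$\kappa E_S\int_S^\tau\|Q_Nu^n\|^2dt\le\sup_{v\in K}|Q_jv|^2+\varepsilon R^2 .$$
Since $K$ is compact, there are numbers $\theta_N\to0$, independent of $n$, $S$ and $\eta$, with
$$E_S\int_S^\tau\|Q_Nu^n\|^2dt\le\theta_N . \tag{4.3}$$
Given $p>0$, choose $N$ with $p\theta_N\le1/2$. Since $\|u^n\|^2\le\lambda_NR^2+\|Q_Nu^n\|^2$, summing (2.4) gives
$$E_S\exp\Big(p\int_S^\tau\|u^n\|^2dt\Big)\le2e^{p\lambda_NR^2T}. \tag{4.4}$$

In case (b), apply (2.6) with the integrating factor $\exp(C_GR^2\int_S^t\|u^n\|^2ds)$. By (2.3), (4.2) and (4.4),
$$\begin{aligned}\|u^n_S\|^2&+\kappa E_S\int_S^\tau(|Au^n|^2+\|Z^n\|^2)\,dt\\&\le E_S\Big[e^{C_GR^2\int_S^\tau\|u^n\|^2dt}\Big(\|\eta\|^2+C\int_S^\tau\mathcal D^ndt\Big)\Big]\le C.\end{aligned} \tag{4.5}$$
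Thus $\ell(u^n)\le C(1+\|u^n\|^2)$ in both cases, by (F5) or by (4.5). If $\Gamma^n_t=\exp\int_0^t\ell(u^n)\,ds$, then $\Gamma^n_\tau$ is bounded in every $L^p(\Omega)$, $p<\infty$.

*Step 3: convergence.* Put $r^n=(f_n-f)(t,u^n,Z^n)$ and $\Phi^n=\Phi(t,u^n,Z^n)+r^n$. Then
$$\|\Phi^n\|_{V'}^2+|r^n|^2\le C\mathcal D^n .$$
Since $r^n=0$ unless $\mathcal D^n>n$, we also have $|r^n|\le Cn^{-1/2}\mathcal D^n$.

For $m>n$ and $w=u^m-u^n$,
$$\langle P_m\Phi^m-P_n\Phi^n,w\rangle=\langle\Phi^m-\Phi^n,w\rangle+\langle\Phi^n,Q_nu^m\rangle .$$
So (2.8) holds with $v=u^n$ and an additional drift $-I$, where
$$I=C(\mathcal D^n)^{1/2}\|Q_nu^m\|+Cn^{-1/2}(\mathcal D^n+\mathcal D^m).$$
By (4.2), (4.3) and (2.4), $\int_0^\tau I\,dt\to0$ in $L^2(\Omega)$ as $n\to\infty$, uniformly in $m>n$. Applying (2.3) to $\Gamma^n|w|^2$ gives
$$|w_S|^2+\kappa E_S\int_S^\tau(\|w\|^2+|Z^m-Z^n|^2)\,dt\le E_S\Big[\Gamma^n_\tau\Big(|Q_n\eta|^2+\int_0^\tau I\,dt\Big)\Big].$$
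The variable in square brackets tends to $0$ in $L^1$. Hence $(u^n,Z^n)$ converges to some $(u,Z)$ in $L^2(dP\,dt;V\times H)$ on $[0,\tau]$. By Doob's inequality, $\sup_t|u^n_t-u_t|\to0$ in probability.

Pass to an almost everywhere convergent subsequence and test the equation against an eigenfunction of $A$. The tested drifts converge almost everywhere by Lemma 2.1, and they are bounded in $L^2$. They therefore converge in $L^1$, and $(u,Z)$ is a solution with $|u|\le R$.

By Fatou's lemma, (4.4) with $S=0$ holds for $u$. In case (b), the bounds (4.5) pass to the limit by lower semicontinuity. The drift then lies in $L^2(dP\,dt;H)$, so $u$ is continuous in $V$ by [7].

*Step 4: uniqueness and stability.* Let $v$ be the solution just constructed for $\eta'$, and put $\Gamma_t=\exp\int_0^t\ell(v)\,ds$. Then $E\Gamma_\tau^2\le C$. Let $u$ be any solution with terminal value $\eta$. By (2.5), $|u|\le R$. By (2.8), we can apply (2.3) to $\Gamma_t|u_t-v_t|^2$, which gives (4.1) with $\Gamma=\Gamma_\tau$. Taking $\eta=\eta'$ gives uniqueness. ∎

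Taking $\tau=T$ proves Theorem 2(i) and (ii).

## 5. Proof of Theorem 1

### 5.1 A selection lemma

Let $\mathcal G$ be a $\sigma$-field. A set of random variables is *$\mathcal G$-decomposable* if it contains $1_O\eta+1_{O^c}\eta'$ whenever it contains $\eta,\eta'$ and $O\in\mathcal G$. A map $F$ is *$\mathcal G$-local* if $\eta=\eta'$ on $O\in\mathcal G$ implies $F\eta=F\eta'$ on $O$.

**Lemma 5.1.** *Let $\mathcal G_1\subset\mathcal G_2\subset\cdots$ be $\sigma$-fields and let $K_k\subset H$ be compact. Let $\mathcal B_k\subset L^2(\Omega,\mathcal G_k;H)$ be nonempty, closed, $\mathcal G_k$-decomposable sets of $K_k$-valued variables. Let $F_k:\mathcal B_{k+1}\to\mathcal B_k$ be uniformly continuous and $\mathcal G_k$-local. Then there are $\eta_k\in\mathcal B_k$ with $\eta_k=F_k\eta_{k+1}$ for all $k$.*

*Proof.* We begin with a substitute for compactness.

**Claim.** Let $(\mathcal A_n)$ be a decreasing sequence of closed, $\mathcal G$-decomposable subsets of $L^2(\Omega,\mathcal G;H)$, whose elements take values in one compact set. Let $\zeta_n\in\mathcal A_n$. Then $\mathcal A=\bigcap_n\mathcal A_n$ is nonempty and $\operatorname{dist}_{L^2}(\zeta_n,\mathcal A)\to0$.

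Let $\mathcal L(\omega)$ be the nonempty compact set of limit points of $(\zeta_n(\omega))$. For each $v\in H$, the function $\operatorname{dist}(v,\mathcal L)=\liminf_n|v-\zeta_n|$ is $\mathcal G$-measurable. By the Castaing representation theorem [4, Chapter III], $\mathcal L$ has $\mathcal G$-measurable selections $l_1,l_2,\dots$ that are dense in $\mathcal L(\omega)$ for each $\omega$.

Each measurable selection $l$ of $\mathcal L$ belongs to $\mathcal A$. Indeed, fix $m$ and $\varepsilon>0$, and let $n(\omega)$ be the first $n\ge m$ with $|\zeta_n(\omega)-l(\omega)|<\varepsilon$. The variable $\zeta_{n(\omega)}(\omega)$ is an $L^2$ limit of finite pastings of elements of $\mathcal A_m$, so it belongs to $\mathcal A_m$. Letting $\varepsilon\to0$ gives $l\in\mathcal A_m$.

By compactness, $\operatorname{dist}(\zeta_n(\omega),\mathcal L(\omega))\to0$. Let $\zeta_n'(\omega)$ be the first $l_i(\omega)$ that attains this distance up to $1/n$. Then $\zeta'_n\in\mathcal A$, and $\zeta_n-\zeta'_n\to0$ in $L^2$ by bounded convergence. The claim follows.

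Now put $F_{k,n}=F_k\circ\dots\circ F_{n-1}$, with $F_{k,k}$ the identity, and define
$$\mathcal C_k=\bigcap_{n>k}\overline{F_{k,n}(\mathcal B_n)}\subset\mathcal B_k .$$
The sets in this intersection decrease with $n$, and they are $\mathcal G_k$-decomposable by locality. By the claim, $\mathcal C_k\ne\emptyset$.

Let $\zeta\in\mathcal C_k$. There are $\zeta_n\in F_{k+1,n}(\mathcal B_n)$ with $F_k\zeta_n\to\zeta$. By the claim, $\operatorname{dist}_{L^2}(\zeta_n,\mathcal C_{k+1})\to0$. Uniform continuity of $F_k$ now gives
$$\mathcal C_k\subset\overline{F_k(\mathcal C_{k+1})}.$$

We can therefore choose $\vartheta_k\in\mathcal C_k$ inductively, with $F_k\vartheta_{k+1}$ so close to $\vartheta_k$ that
$$\|F_{j,k+1}\vartheta_{k+1}-F_{j,k}\vartheta_k\|_{L^2}\le2^{-k}\qquad\text{for all }j\le k.$$
The limits $\eta_j=\lim_kF_{j,k}\vartheta_k$ exist in $\mathcal B_j$ and satisfy $\eta_j=F_j\eta_{j+1}$. ∎

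### 5.2 A Lyapunov functional

In each case of Theorem 1 we construct $\Theta_t(v)\in[0,\infty]$, a Borel function of $(t,\gamma_t,v)$ that is lower semicontinuous in $v\in H$, with the following properties.

- **(L1)** $\mathcal E_t(v)\le\Theta_t(v)$, $\ \Theta_t(0)\le\Theta_T(\xi)$, and $E\,\Theta_T(\xi)<\infty$.
- **(L2)** For each $r$ there is a deterministic set $K(r)$, of the kind required in the corresponding case of Proposition 4.1, such that $\Theta_t(v)\le r$ implies $v\in K(r)$.
- **(L3)** The solutions from that case of Proposition 4.1 satisfy $\Theta_S(u_S)\le E_S\Theta_\tau(u_\tau)$ for $S\le\tau$.

*Case (a).* For $R,\varepsilon,n,N,M$ as in Lemma 3.2, put
$$\Psi_t(v)=\max\big\{|Mv|^2+\varepsilon\mathcal E_t(v),\ 3\mathcal E_t(v)-R^2\big\}.$$
If $|v|>R$, the second entry exceeds $2\mathcal E_t(v)$, and hence exceeds the first. By Lemma 3.2, (2.5) and Tanaka's formula, $d\Psi_t(u_t)\succeq0$ for every solution. Since $0\le\Psi\le3\mathcal E$, inequality (2.3) applies. Moreover, $\Psi_t(v)\ge|Q_Nv|^2$, and
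$$E\Psi_T(\xi)\le E|Q_n\xi|^2+\varepsilon E\mathcal E_T(\xi)+E\big(3\mathcal E_T(\xi)-R^2\big)_+ .$$

By choosing first $R$ and $\varepsilon$, and then $n$, we obtain functionals $\Psi^j$, $j\ge1$, with indices $N_j$, such that $E\Psi^j_T(\xi)\le4^{-j}$. Then
$$\Theta=\mathcal E+\sum_{j\ge1}2^j\Psi^j$$
satisfies (L1)–(L3), with the compact sets
$$K(r)=\{v:\ |v|^2\le r,\ |Q_{N_j}v|^2\le2^{-j}r\text{ for all }j\}.$$

*Case (b).* The function $h(r)=\int_0^r(1+\bar\rho_1(s))\,ds$ is convex, and its right derivative is at least $1+\bar\rho_1(r)$. By the Itô–Tanaka formula, (2.5) and (F4),
$$dh(\mathcal E_t(u_t))\succeq c|f|^2dt\quad\text{for some }c>0 .$$
Put $\Theta_t(v)=\|v\|^2+c_1h(\mathcal E_t(v))$, with $\|v\|=\infty$ for $v\notin V$. For large $c_1\ge1$, (2.6) gives
$$d\Theta_t(u_t)\succeq\kappa\big(|Au|^2+\|Z\|^2+|f|^2\big)dt. \tag{5.1}$$
This proves (L3). Property (L1) follows from (1.3), and (L2) holds with $K(r)=\{\|v\|^2\le r\}$.

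### 5.3 Construction of the solution

The martingale $X_t=E_t\Theta_T(\xi)$ is continuous because the filtration is Brownian. Put
$$\tau_k=T\wedge\inf\{t:X_t\ge X_0+k\}.$$
Then $\gamma_{\tau_k}\le X_{\tau_k}\le X_0+k$, and almost surely $\tau_k=T$ for all large $k$. Define
$$\mathcal B_k=\big\{\eta\in L^2(\Omega,\mathcal F_{\tau_k};H):\ \Theta_{\tau_k}(\eta)\le X_{\tau_k},\ \ \eta=\xi\text{ on }\{\tau_k=T\}\big\}.$$
This set is closed and $\mathcal F_{\tau_k}$-decomposable. By (L1) it contains $\xi1_{\tau_k=T}$. By (L2) its elements take values in the compact set $K(X_0+k)$.

For $\eta\in\mathcal B_{k+1}$, solve the equation on $[0,\tau_{k+1}]$ by Proposition 4.1, and set $F_k\eta=u^\eta_{\tau_k}$. By (L3),
$$\Theta_{\tau_k}(F_k\eta)\le E_{\tau_k}X_{\tau_{k+1}}=X_{\tau_k}.$$
Also $F_k\eta=\xi$ on $\{\tau_k=T\}$. So $F_k$ maps $\mathcal B_{k+1}$ into $\mathcal B_k$. By (4.1), $F_k$ is $\mathcal F_{\tau_k}$-local. Since the elements of $\mathcal B_{k+1}$ are uniformly bounded, (4.1) also gives
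$$E|F_k\eta-F_k\eta'|^2\le C_k\big(E|\eta-\eta'|^2\big)^{1/2}.$$

Lemma 5.1 yields $\eta_k\in\mathcal B_k$ with $\eta_k=F_k\eta_{k+1}$. By the uniqueness in Proposition 4.1, the solutions on $[0,\tau_k]$ with terminal values $\eta_k$ extend one another. They define a predictable pair $(u,Z)$ that satisfies (1.1) on $[0,T]$, with $u$ continuous and $u_T=\xi$.

It remains to check integrability. By (2.5),
$$\kappa E\int_0^{\tau_k}\mathcal D\,dt\le E\mathcal E_{\tau_k}(\eta_k).$$
Itô's formula for $\mathcal E_t(u_t)$ and the Burkholder–Davis–Gundy inequality give
$$E\sup_{t\le\tau_k}|u_t|^2\le E\mathcal E_{\tau_k}(\eta_k)+CE\Big[\sup_{t\le\tau_k}|u_t|\Big(\int_0^{\tau_k}|Z|^2dt\Big)^{1/2}\Big].$$
The left side is finite, so by Young's inequality it is at most $CE\mathcal E_{\tau_k}(\eta_k)$. The variables $\mathcal E_{\tau_k}(\eta_k)\le X_{\tau_k}$ are uniformly integrable and converge to $\mathcal E_T(\xi)$. Letting $k\to\infty$ proves (1.2).

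In case (b), (5.1) gives
$$\kappa E\int_0^{\tau_k}(|Au|^2+\|Z\|^2+|f|^2)\,dt\le X_0,$$
and $E\|\eta_k\|^2\le X_0$. The same Burkholder–Davis–Gundy argument, applied to (2.6), gives $E\sup_t\|u_t\|^2\le CX_0$. Thus the solution is strong. Finally, (L3) gives $\|u_t\|^2\le X_t$, which implies (1.4) when $\rho_1$ is bounded. ∎

## 6. Proof of Theorem 2(iii) and (iv)

In case (iv) we may take $\rho_1=1$. In both cases, Theorem 1(b) gives a strong solution $(v,Z')$ that satisfies (1.4). For case (iv) we need a smoothing estimate for its vorticity $q=\operatorname{curl}v$.

**Lemma 6.1.** *Assume $|f|^2\le g$, and put $Y_t=1+E_t\|\xi\|^2$. There is a constant $C_*$ such that, for each $s<T$, almost surely*
$$\int_G\Big(|q_s(x)|-C_*(T-s)^{-1/2}Y_s^{1/2}\Big)_+^2dx\le C\,E_s\gamma_T .$$

*Proof.* Put $\delta=T-s$ and, for $t\in[s,T]$,
$$\Lambda_t=C_*\delta^{-3/2}(T-t)\,Y_t^{1/2}.$$
Since $Y^{1/2}$ is an Itô process with nonpositive drift,
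$$d\Lambda=-k\,dt+z\,dW\qquad\text{with}\quad k_t\ge C_*\delta^{-3/2}Y_t^{1/2}.$$
Let $\psi=q-\Lambda$ and $\zeta=\operatorname{curl}Z'-z$. Since $\Lambda$ and $z$ do not depend on $x$,
$$d\psi=\big(-\nu\Delta\psi-\operatorname{div}(v\psi)-\sigma\cdot\nabla\zeta-\operatorname{curl}f+k\big)dt+\zeta\,dW .$$
We claim that
$$d|\psi_+|^2\succeq\big(\kappa|\nabla\psi_+|^2+2k\|\psi_+\|_{L^1}-\kappa^{-1}g\big)dt. \tag{6.1}$$

To prove this, mollify in $x$, denoting mollification by a superscript $\varepsilon$. Apply Itô's formula for the $C^{1,1}$ function $r\mapsto r_+^2$ at each $x$, and integrate over $G$. The viscous term, the $\sigma$ term and the Itô correction contribute
$$\int_{\{\psi^\varepsilon>0\}}\big(2\nu|\nabla\psi^\varepsilon|^2+2\zeta^\varepsilon\sigma\cdot\nabla\psi^\varepsilon+(\zeta^\varepsilon)^2\big)dx\ge4\kappa|\nabla(\psi^\varepsilon)_+|^2 .$$
The force contributes at least $-\kappa|\nabla(\psi^\varepsilon)_+|^2-\kappa^{-1}g$. Almost surely, $v\psi\in L^2(s,T;L^2)$, and $(\psi^\varepsilon)_+\to\psi_+$ in $L^2(s,T;H^1)\cap C([s,T];L^2)$. So the transport contribution $2\langle(v\psi)^\varepsilon,\nabla(\psi^\varepsilon)_+\rangle$ converges in $L^1(s,T)$ to $2\langle v\psi,\nabla\psi_+\rangle=0$. The stochastic integrals converge in probability, and (6.1) follows.

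Nash's inequality $|\phi|^2\le C\|\phi\|_{L^1}\|\phi\|_{H^1}$ and the arithmetic–geometric mean inequality give
$$\kappa\|\psi_+\|_{H^1}^2+2k\|\psi_+\|_{L^1}\ge c\,k^{2/3}|\psi_+|^{4/3}.$$
Hence $y_t=e^{\kappa(t-T)}|(\psi_t)_+|^2$ satisfies
$$dy\succeq\big(c'C_*^{2/3}\delta^{-1}Y^{1/3}y^{2/3}-\kappa^{-1}g\big)dt,$$
where $c'>0$ does not depend on $s$ or $C_*$. Choose $C_*$ so that $c'C_*^{2/3}=3$, and compare $y$ with
$$\bar y_t=\Big(\frac{t-s}{\delta}\Big)^3Y_t+\kappa^{-1}E_t\int_t^Tg_r\,dr .$$
The drift of $\bar y$ is $3(t-s)^2\delta^{-3}Y_t-\kappa^{-1}g_t$. On $\{y>\bar y\}$ this is at most the lower bound above for the drift of $y$. So $d(y-\bar y)_+\succeq0$.

Also $y_T\le\|\xi\|^2\le\bar y_T$, and $\sup_ty_t\le\sup_t\|v_t\|^2$ is integrable. By (2.3), $y_s\le\bar y_s\le\kappa^{-1}E_s\gamma_T$. The same argument applies to $-q$. ∎

Now let $(u,Z)$ be any solution, and put $w=u-v$. Define
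$$X_t=e+E_t\big[\|\xi\|^2+\gamma_T\big]\ \text{ in case (iii)},\qquad X_t=e+Y_t^{1/2}+E_t\gamma_T\ \text{ in case (iv)}.$$
By Jensen's inequality, there is $c_2\in(0,1]$ with $\sup_tEe^{2c_2X_t}<\infty$. In case (iv) this uses the convexity of $r\mapsto\cosh(c\sqrt r)$ on $[0,\infty)$. By (2.5), $|w_t|^2\le CX_t^2$. We claim that
$$d|w|^2\succeq-C(T-t)^{-3/4}\,X_t\log X_t\;|w|^2\,dt. \tag{6.2}$$

In case (iii) this follows from (2.8), because $\ell(v_t)\le CX_t$ by (1.4).

In case (iv), (1.4) gives $\rho(v_t)^2\le CX_t$. By Lemma 6.1, for almost every $(t,\omega)$ we can write $q=q_1+q_2$ with
$$\|q_1\|_{L^\infty}\le L:=C(T-t)^{-1/2}X_t,\qquad|q_2|^2\le CX_t,\qquad L\ge e.$$
By the Calderón–Zygmund inequality, the operator $q\mapsto\nabla v$, extended by zero on constants, has norm at most $Cp$ on $L^p$ for $p\ge2$. Hölder's inequality, interpolation between $L^2$ and $L^4$, and $\|w\|_{L^4}^2\le C|w|\|w\|$ give
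$$\begin{aligned}2|b(w,v,w)|&\le CpL\,|w|^{2-2/p}\|w\|^{2/p}+C|q_2|\,|w|\,\|w\|\\&\le\kappa\|w\|^2+C\big((pL)^{p/(p-1)}+X_t\big)|w|^2,\end{aligned}$$
with $C$ independent of $p$. For $p=2\log L$,
$$(pL)^{p/(p-1)}\le CL\log L\le C(T-t)^{-3/4}X_t\log X_t .$$
So (6.2) follows from (2.7).

Put $\varphi(t)=E|w_t|^2$. For every $r\ge e$,
$$E\big[X_t\log X_t\,|w_t|^2\big]\le r\log r\;\varphi(t)+CE\big[X_t^41_{X_t>r}\big]\le r\log r\;\varphi(t)+Ce^{-c_2r}.$$
Fix $C_1>e^e\sup\varphi$. When $\varphi(t)>0$, take $r=c_2^{-1}\log(C_1/\varphi(t))$. Then (6.2) and (2.3) give
$$\varphi(t)\le C\int_t^T(T-s)^{-3/4}\mu(\varphi(s))\,ds,\qquad\mu(x)=x\log\frac{C_1}x\,\log\log\frac{C_1}x,\quad\mu(0)=0 .$$
The function $\mu$ is increasing on $[0,e^{-e}C_1]$, and $\int_{0+}dx/\mu(x)=\infty$. Osgood's lemma gives $\varphi=0$. Thus $u=v$, and comparing martingale parts gives $Z=Z'$. ∎

## 7. Proof of Theorem 3

We build a shear flow whose amplitude keeps increasing as long as a sequence of fair coins shows heads. Read backward in time, each toss halves a perturbation, while the instability of the flow amplifies it by more than a factor of four. The stages have summable lengths, so infinitely many of them fit before time $T$.

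In this section, Lebesgue measure on $G$ is normalized to have mass one. Put $U=(\sin3x_2,0)$. Then $AU=9U$ and $B(U)=0$.

### 7.1 Two cones

Let $V_s$ be the space of $v\in V$ that satisfy $v(-x)=-v(x)$ and have period $\pi$ in $x_1$ and period $2\pi/3$ in $x_2$. These symmetries preserve the equation. By uniqueness, the solutions of Proposition 4.1(b) with $V_s$-valued terminal data have $u$ and $Z$ in $V_s$.

The vorticity of $v\in V_s$ is a series in $\cos(k\cdot x)$ with $k\in(2\mathbb Z\times3\mathbb Z)\setminus\{0\}$. On such functions, $-\Delta$ has the simple eigenvalues $4$ and $9$, and all other eigenvalues are at least $13$. Consider the orthonormal eigenfunctions
$$\phi_0=\sqrt2\cos2x_1,\quad\phi_*=\sqrt2\cos3x_2,\quad\phi_1=2\sin2x_1\sin3x_2,\quad\phi_2=2\cos2x_1\cos6x_2 ,$$
with eigenvalues $4$, $9$, $13$ and $40$. Put $y_i(v)=\langle\operatorname{curl}v,\phi_i\rangle$ for $i\in\{0,*,1,2\}$. These functionals are continuous on $H$.

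Let $q_\lambda$ be the component of $\operatorname{curl}v$ with eigenvalue $\lambda$. Define a seminorm $r$ on $V_s$ by
$$r(v)^2=\sum_{\lambda\ge13}\Big(1-\frac9\lambda\Big)|q_\lambda|^2=\|v\|^2-9|v|^2+\tfrac54\,y_0(v)^2 . \tag{7.1}$$
Define the closed convex cones
$$\mathcal K=\big\{v\in V_s:\ r\le\tfrac{\sqrt5}2\,y_0\big\},\qquad\mathcal K'=\big\{v\in\mathcal K:\ y_0+|y_*|\le2y_1\big\}.$$
The cone $\mathcal K$ is invariant under adding multiples of $U$. The cone $\mathcal K'$ contains the field with vorticity $\phi_0+\phi_1$.

On $\mathcal K$ we have $\frac4{13}y_1^2+\frac{31}{40}y_2^2\le r^2\le\frac54y_0^2$. Consequently, on $\mathcal K$,
$$|y_1|\le3y_0,\qquad\tfrac{4\sqrt2}{13}|y_1|\le y_0,\qquad\tfrac{31}{40}|y_2|\le y_0,\qquad\|v\|\le C(y_0+|y_*|). \tag{7.2}$$
Hence, on $\mathcal K'$, the quantities $|v|$, $\|v\|$, $y_0$ and $y_1$ are all comparable.

### 7.2 One stage

For $n\ge n_0$, put
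$$a_n=n\log n\,(\log\log n)^2,\qquad t_n=T-\sum_{j\ge n}\frac{24}{a_j},\qquad\epsilon_n=\operatorname{sign}(W_{t_{n+1}}-W_{t_n}).$$
Take $n_0$ so large that $t_{n_0}>0$ and $a_n\le a_{n+1}\le\frac32a_n$ for all $n\ge n_0$. On $[t_n,t_{n+1}]$ define
$$m_t^n=e^{9\nu t}\big(a_n+(a_{n+1}-a_n)E_t\epsilon_n\big),\qquad\text{so that}\quad\tfrac12a_n\le m^n_t\le2e^{9\nu T}a_n .$$
The process $m^nU$ solves the equation on this interval.

For deterministic $\eta\in V_s$, apply Proposition 4.1(b) on $[t_n,t_{n+1}]$, with the Brownian motion $W_t-W_{t_n}$ and its own filtration. Let $u^{n,\eta}$ be the solution with terminal value
$$m^n_{t_{n+1}}U+\eta\,1_{\epsilon_n=1}.$$
Put $w=u^{n,\eta}-m^nU$ and $\mathcal T_n\eta=w_{t_n}$. Then $\mathcal T_n\eta$ is deterministic and $\mathcal T_n0=0$. By (4.1), $\mathcal T_n$ is continuous for the $H$ norm on bounded subsets of $V_s$.

**Lemma 7.1.** *There is $\delta_0>0$ such that the following holds for all sufficiently large $n$. If $\eta\in\mathcal K'$ and $y_1(\eta)\le\delta_0$, then $w_t\in\mathcal K'$ and $|w_t|\le1$ on $[t_n,t_{n+1}]$, and*
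$$y_1(\mathcal T_n\eta)\ge2y_1(\eta).$$

*Proof.* Write $m=m^n$ and $u=u^{n,\eta}$.

*Step 1: $|w|\le1$.* Since $|b(w,mU,w)|\le3m|w|^2$, we have $d|w|^2\succeq-6m|w|^2dt$. The interval has length $24/a_n$, so $|w_t|\le C|\eta|$ with $C$ independent of $n$. Choose $\delta_0$ so small that this gives $|w|\le1$.

*Step 2: $w\in\mathcal K$.* It suffices to show that $u\in\mathcal K$. Write $r=r(u)$ and $s=\frac{\sqrt5}2y_0(u)$. The drift of $s$ is $4\nu s+\mathcal N$, where
$$\mathcal N=-\tfrac{\sqrt5}2\langle u\cdot\nabla\operatorname{curl}u,\phi_0\rangle .$$
This is a bounded quadratic form on $V_s$. It vanishes when $\operatorname{curl}u\in\operatorname{span}(\phi_0,\phi_*)$, because $u\cdot\nabla\operatorname{curl}u$ is then a multiple of $\phi_1$. Hence $|\mathcal N|\le C\|u\|r\le C_nr$.

The nonlinearity contributes nothing to the drift of $\|u\|^2-9|u|^2$. By (7.1), the drift of $r^2$ is therefore
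$$2\nu\sum_{\lambda\ge13}(\lambda-9)|q_\lambda|^2+2s\mathcal N+r(Z)^2\ \ge\ 8\nu r^2+2s\mathcal N+r(Z)^2 .$$
The diffusion coefficient of $r^2$ is at most $2r\,r(Z)$ in absolute value. So $r_\varepsilon=(r^2+\varepsilon^2)^{1/2}$ satisfies $dr_\varepsilon\succeq r_\varepsilon^{-1}(4\nu r^2+s\mathcal N)\,dt$. Since $r^2/r_\varepsilon\ge r_\varepsilon-\varepsilon$,
$$d(r_\varepsilon-s)\succeq\big[(4\nu-\mathcal N/r_\varepsilon)(r_\varepsilon-s)-4\nu\varepsilon\big]dt .$$
At time $t_{n+1}$ we have $r_\varepsilon-s\le\varepsilon$. Tanaka's formula and Gronwall's lemma give $E(r_\varepsilon-s)_+\le C_n\varepsilon$ throughout the interval. Letting $\varepsilon\to0$ gives $r\le s$.

*Step 3: $w\in\mathcal K'$.* Let $\mathcal S=\sin(3x_2)\,\partial_1$. The vorticity $q=\operatorname{curl}w$ has drift
$$-\nu\Delta q-m\,\mathcal S(1+9\Delta^{-1})q-w\cdot\nabla q .$$
The operator $\mathcal S$ is skew-symmetric, and
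$$\mathcal S\phi_0=-\sqrt2\,\phi_1,\qquad\mathcal S\phi_1=\sqrt2\,\phi_0-\phi_2,\qquad\mathcal S\phi_*=0 .$$
Integration by parts gives $|\langle w\cdot\nabla q,\phi_i\rangle|\le C|w|^2\le C|w|$. Writing $y_i=y_i(w)$, the drifts of $y_0$, $y_1$ and $y_*$ are therefore, respectively,
$$-\tfrac{4\sqrt2}{13}\,m\,y_1+O(|w|),\qquad-m\Big(\tfrac{5\sqrt2}4y_0+\tfrac{31}{40}y_2\Big)+O(|w|),\qquad O(|w|).$$
The implied constants depend only on $\nu$. By (7.2) and $\frac{5\sqrt2}4-1>\frac34$,
$$dy_0\succeq(-my_0-C|w|)\,dt,\quad d(-y_1)\succeq\big(\tfrac34my_0-C|w|\big)dt,\quad d|y_*|\succeq-C|w|\,dt. \tag{7.3}$$

Thus $p=y_0+|y_*|-2y_1$ satisfies $dp\succeq(\frac12my_0-C|w|)\,dt$. By (7.2), $|w|\le C(y_0+p_+)$. Since $m\ge a_n/2$, for large $n$ we obtain $dp_+\succeq-Cp_+\,dt$. At time $t_{n+1}$ we have $p_+=0$, so $p_+$ vanishes identically.

*Step 4: growth.* Now $|w|\le Cy_0$ and $0\le y_1\le3y_0$. For large $n$, (7.3) gives
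$$d(-y_1)\succeq\tfrac12my_0\,dt,\qquad\text{and}\qquad\tfrac12my_0\ge\tfrac{a_n}{12}\,y_1 .$$
So $e^{a_nt/12}y_1$ is a bounded supermartingale. Therefore
$$y_1(\mathcal T_n\eta)\ge e^2\,P(\epsilon_n=1)\,y_1(\eta)\ge2y_1(\eta).\qquad∎$$

Increase $n_0$ so that the lemma holds for all $n\ge n_0$.

### 7.3 An infinite orbit

Fix $\delta\in(0,\delta_0]$ and let $\mathcal C=\{v\in\mathcal K':y_1(v)\le\delta\}$. This set is closed, bounded and convex in $V$, and hence compact in $H$. We claim that there are $\eta_n\in\mathcal C$, $n\ge n_0$, with
$$\eta_n=\mathcal T_n\eta_{n+1},\qquad y_1(\eta_{n_0})=\delta . \tag{7.4}$$

Fix $k>n_0$, and take a segment in $\mathcal C$ from $0$ to a point with $y_1=\delta$. By Lemma 7.1, its image under $\mathcal T_{k-1}$ is an $H$-continuous path in $\mathcal K'$ from $0$ to a point with $y_1\ge2\delta$. Stop this path when it first reaches $y_1=\delta$, apply $\mathcal T_{k-2}$, and continue in the same way down to $\mathcal T_{n_0}$.

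The endpoint of the last stopped path, together with its preimages on the earlier paths, forms a finite sequence in $\mathcal C$ that satisfies (7.4) for $n_0\le n<k$. Let $k\to\infty$ along a diagonal subsequence. Compactness of $\mathcal C$ and continuity of each $\mathcal T_n$ give (7.4).

### 7.4 The terminal value and the solutions

Let $N$ be the first $n\ge n_0$ with $\epsilon_n=-1$, so that $P(N=n)=2^{-(n-n_0+1)}$. Put
$$\alpha=e^{9\nu T}(2a_N-a_{N+1}),\qquad\xi=\alpha U .$$
We have $0<\alpha\le Ca_N$, and $a_n/\log^{1+\varepsilon}a_n=o(n)$ for every $\varepsilon>0$. Hence $\alpha$ has the moments stated in the theorem.

The process $v_t=e^{9\nu(t-T)}(E_t\alpha)\,U$ is a strong solution with terminal value $\xi$. The telescoping identity
$$\sum_{j\ge n}2^{-(j-n+1)}(2a_j-a_{j+1})=a_n$$
shows that $v=m^nU$ on $[t_n,t_{n+1}]$, on the event $\{N\ge n\}\in\mathcal F_{t_n}$.

For $t\in[t_n,t_{n+1}]$, define
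$$u_t=1_{N\ge n}\,u_t^{n,\eta_{n+1}}+1_{N<n}\,v_t ,$$
and define $Z$ by the same pasting. By (7.4), both adjacent definitions give
$$u_{t_{n+1}}=v_{t_{n+1}}+1_{N\ge n+1}\,\eta_{n+1}.$$
On $[0,t_{n_0}]$, use the solution from Proposition 4.1(b) with the deterministic terminal value $v_{t_{n_0}}+\eta_{n_0}$.

Almost surely $t_{N+1}<T$, and $u=v$ after $t_{N+1}$. So $u$ is continuous in $V$ on $[0,T]$ and satisfies (1.1) with $u_T=\xi$.

By Lemma 7.1 and the comparability of norms on $\mathcal K'$, $\|u-v\|$ is bounded by a constant. Hence $E\sup_t\|u_t\|^2<\infty$. By (2.6),
$$\kappa E\int_0^{t_n}(|Au|^2+\|Z\|^2)\,dt\le E\|u_{t_n}\|^2\le C$$
for all $n$. Thus $(u,Z)$ is a strong solution.

Finally, $y_1(u_{t_{n_0}})=\delta$, while $\xi$ does not depend on $\delta$. Different values of $\delta\in(0,\delta_0]$ therefore give different strong solutions with the same terminal value. ∎

## References

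1. K. Bahlali, E. Essaky, M. Hassani, *Existence and uniqueness of multidimensional BSDEs and of systems of degenerate PDEs with superlinear growth generator*, SIAM J. Math. Anal. 47 (2015).
2. N. Bourbaki, *General Topology*, Chapter II, §3.
3. Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica, *$L^p$ solutions of backward stochastic differential equations*, Stochastic Process. Appl. 108 (2003).
4. C. Castaing, M. Valadier, *Convex Analysis and Measurable Multifunctions*, Lecture Notes in Math. 580, Springer, 1977.
5. C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.
6. Yu. Kabanov, Ch. Stricker, *A teachers' note on no-arbitrage criteria*, Séminaire de Probabilités XXXV, Springer, 2001.
7. N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981).
8. W. Liu, R. Zhu, *Well-posedness of backward stochastic partial differential equations with Lyapunov condition*, Forum Math. 32 (2020); arXiv:1910.02253.
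9. C. Marchioro, *An example of absence of turbulence for any Reynolds number*, Comm. Math. Phys. 105 (1986).
10. L. D. Meshalkin, Ya. G. Sinai, *Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid*, J. Appl. Math. Mech. 25 (1961).
11. J. Qiu, S. Tang, *Maximum principle for quasi-linear backward stochastic partial differential equations*, J. Funct. Anal. 262 (2012).
12. J. Qiu, S. Tang, Y. You, *2D backward stochastic Navier–Stokes equations with nonlinear forcing*, Stochastic Process. Appl. 122 (2012); arXiv:1104.5567.
13. P. Sundar, H. Yin, *Existence and uniqueness of solutions to the backward 2D stochastic Navier–Stokes equations*, Stochastic Process. Appl. 119 (2009), 1216–1234.
14. R. Temam, *Navier–Stokes Equations and Nonlinear Functional Analysis*, 2nd ed., SIAM, 1995.
15. V. I. Yudovich, *Non-stationary flow of an ideal incompressible liquid*, USSR Comput. Math. Math. Phys. 3 (1963).
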